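# A structure theorem for product sets of linearly small excess in arbitrary groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Serra and Zémor described the subsets $S$ of a finite group $G$ for which $|TS|\le |T|+|S|-1$ has a nontrivial solution $T$. We extend their trichotomy to $|TS|\le |T|+|S|-1+e$ in an arbitrary group, where the excess $e$ may be a fixed positive proportion of $\min(|S|,|T|,|G\setminus TS|)$. Each conclusion weakens by exactly $e$, and the range of $e$ is optimal up to the value of the constant. A second theorem treats arbitrarily small $T$.

## 1. Introduction

A *progression of length $m$* is a set $\{g^iy:0\le i<m\}$. We write $S^\varepsilon$ for one of $S$ and $S^{-1}$.

### Previous results

Serra and Zémor [SZ], sharpening work of Hamidoune [H2], proved the following.

**Theorem A.** *Let $G$ be finite, $|T|\ge2$ and $|TS|\le\min(|G|-2,|T|+|S|-1)$. Then $S$ is a progression; or $|HS^\varepsilon|\le|H|+|S|-1$ for a nontrivial proper subgroup $H$; or there are a subgroup $H$ and an element $a$ with $|HaH|=|H|^2$ such that $A=H\cup Ha$ satisfies $|AS^\varepsilon|=|A|+|S|-1=|G|-|A|$.*

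The third case forces $|G\setminus S|<4\sqrt{|G|}$.

Write $|TS|=|T|+|S|-1+e$. DeVos [D] later classified all pairs with $e\le0$ in all groups. For $e>0$, the exact structure theorems known to us restrict the group.

* Grynkiewicz [G1] settled $e=1$ in abelian groups.
* In $\mathbb Z/p\mathbb Z$, a linear range of $e$ is known; see Grynkiewicz [G2], who extends earlier work of Serra and Zémor. Lev [L] treats sets of doubling below $9/4$ in cyclic groups.
* In torsion-free groups, Böröczky, Pálfy and Serra [BPS] show that one set lies in a coset of a cyclic subgroup once the other has size at least a constant times $e^6$.

In general groups there are rough structure theorems. Breuillard, Green and Tao [BGT] describe sets of bounded doubling up to constant factors. DeVos and Mohar [DM] show that an infinite group is finite-by-cyclic or finite-by-dihedral if $|BS|<|S|+\frac12|S|^{1/3}$ for a finite symmetric generating set $B\ni1$.

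### New results

Throughout, $S$ and $T$ are finite nonempty subsets of a group $G$, and $e\ge0$ is an integer such that
$$|TS|\le|T|+|S|-1+e .$$
Put $M=\min(|S|,|T|,|G\setminus TS|)$.

**Theorem 1.** *There is an absolute, effective constant $C$ such that, if $M\ge C(e+1)$, then one of the following holds.*

**(i)** *$S$ is contained in a progression of length at most $|S|+e$.*

**(ii)** *There is a finite subgroup $H$, with $\{1\}\ne H\ne G$, such that*
$$|HS^\varepsilon|\le|H|+|S|-1+e .$$
*Moreover, either $HS^\varepsilon\ne G$, or one right coset of $H$ contains all but at most $e$ elements of $G\setminus S^\varepsilon$.*

**(iii)** *$G$ is finite, and there are a subgroup $H$ and $a\notin H$ with $|HaH|=|H|^2$ such that $A=H\cup Ha$ satisfies*
$$|AS^\varepsilon|=|G|-|A|\le|A|+|S|-1+e .$$
*Moreover, $G\setminus S^\varepsilon$ consists of two right translates of $A^{-1}$ and at most $e$ further elements, and $|G\setminus S|\le\sqrt{8|G|+1}-2+e$.*

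The last sentence of (ii) has no counterpart in Theorem A. It prevents (ii) from holding merely because $S$ and $H$ are both large.

**Corollary 2.** *There is an absolute $c>0$ with the following property. If $G$ is finite, $M\ge2$ and $0\le e\le cM$, then (i), the first sentence of (ii), or (iii) holds. The last alternative is excluded when $|G\setminus S|>\sqrt{8|G|+1}-2+e$.*

So Theorem A is the case $e=0$ of a statement valid in a linear range. For $e=0$, DeVos's classification is more detailed than ours. Our contribution is the range $1\le e\le cM$, where, to our knowledge, even $e=1$ is new for general groups.

In a torsion-free group only (i) can occur. Taking $T=S$ gives the conclusion of Freiman's conjectured $3k-4$ theorem for torsion-free groups whenever $|S^2|\le(2+1/C)|S|-2$.

When $T$ is small, $S$ can be a union of $e+1$ unrelated progressions with the same ratio. Our second theorem shows that this number is asymptotically the worst possible.

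**Theorem 3.** *Suppose $|T|\ge2$, $|G\setminus TS|\ge2$ and $|G\setminus S|\ge55e$. Then (ii) or (iii) holds, or there is $g\neq1$ with*
$$|gS^\varepsilon\setminus S^\varepsilon|\le e+100\sqrt{e+1}.$$

Section 7 gives examples showing sharpness. Our constant $C$ is very large, and we have not tried to optimise it.

### Method

We use Hamidoune's isoperimetric method [H1], with atoms of size at least $100(e+1)$ in place of $2$-atoms. Counting handles atoms that are large compared with $M$. A small atom generates a group with linear growth over a long range of scales. We lift the problem to a two-ended cover of that group, by a coarse form of the Freudenthal–Hopf argument on ends; compare the tube lemma of [DM]. In the cover we reduce modulo the diameter of $S$, as Lev and Smeliansky [LS] do in $\mathbb Z$.

The proofs of Theorems 1 and 3 use one external fact [W, Lemma 4.1]: *a group with an infinite cyclic subgroup of finite index has a finite normal subgroup with quotient $\mathbb Z$ or the infinite dihedral group $D_\infty$.*

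## 2. Standard tools

Write $\partial_A(Y)=|AY|-|Y|$. The lemmas of this section are essentially known, and we prove the forms we need. Lemmas 4 and 5 are due to Hamidoune and Olson. Lemma 6 is an averaging argument of Erdős–Heilbronn and Olson [O]. For Lemma 7, compare [HLST].

**Lemma 4.** *Let $n\ge1$, $|T|\ge n$ and $|G\setminus TS|\ge n$. There are a sign $\varepsilon$, equal to $1$ if $G$ is infinite, and a finite set $A\ni1$ such that*
$$n\le|A|\le|G\setminus AS^\varepsilon|,\qquad |AS^\varepsilon|-|A|\le|TS|-|T|,$$
*and $|A\cap gA|\le n-1$ whenever $gA\ne A$. If $n=1$, then $A$ is a subgroup.*

*Proof.* Call $(X,\varepsilon)$ admissible if $X$ is finite, $|X|\ge n$ and $|G\setminus XS^\varepsilon|\ge n$. Allow only $\varepsilon=1$ if $G$ is infinite. Choose an admissible pair $(A,\varepsilon)$ minimising $|AS^\varepsilon|-|A|$, and subject to that minimising $|A|$. By left translation, assume $1\in A$. Put $\varphi(X)=|XS^\varepsilon|-|X|$ and $Z=G\setminus AS^\varepsilon$.

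If $G$ is finite, then $ZS^{-\varepsilon}$ misses $A$. So $(Z,-\varepsilon)$ is admissible with value at most $\varphi(A)$, and hence $|Z|\ge|A|$.

Suppose $|A\cap gA|\ge n$. We have
$$\varphi(A\cap gA)+\varphi(A\cup gA)\le2\varphi(A).$$
The intersection is admissible, so $\varphi(A\cup gA)\le\varphi(A)$. Thus $|(A\cup gA)S^\varepsilon|\le|AS^\varepsilon|+|A|-n$, and the union is admissible too. Therefore $\varphi(A\cap gA)=\varphi(A)$, and minimality gives $gA=A$.

If $n=1$, this gives $aA=A$ for every $a\in A$. ∎

**Lemma 5.** *Let $A\ni1$ be finite and generate $K$. Let $Y\subseteq K$ be finite and nonempty, with $AY\ne K$. Then $\partial_A(Y)\ge|A|/2$. If $\partial_A(Y)<2|A|/3$, there is a subgroup $H\le K$ with $|H|\le\partial_A(Y)$ such that either $|AH|=2|H|$, or $K$ is finite and $|HA|=2|H|$.*

*Proof.* Apply Lemma 4 in $K$, with $n=1$, to the product $Y^{-1}A^{-1}$. We obtain a finite subgroup $H\ne K$ with $|P|-|H|\le\partial_A(Y)$, where $P=AH$, or $K$ is finite and $P=HA$. Since $A$ generates $K$, the set $P$ consists of $r\ge2$ cosets. Both claims follow from $\partial_A(Y)\ge(r-1)|H|\ge(1-1/r)|A|$. ∎

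**Lemma 6.** *Let $B\ni1$ be finite and generate $K$, let $Y\subseteq K$ be finite, and let $\delta>0$. Suppose $|bY\setminus Y|\le\delta$ for all $b\in B$, and $m=\min(|Y|,|K\setminus Y|)\ge4\delta$. Then $|B|\le11\delta$.*

*Proof.* Passing to the complement if necessary, assume $|Y|=m$. Let $j=\lfloor m/(4\delta)\rfloor$. The function $g\mapsto|gY\setminus Y|$ is subadditive, so $|gY\cap Y|\ge3m/4$ for $g\in B^j$. Since $\sum_g|gY\cap Y|=m^2$, we get $|B^j|\le4m/3<|K|$. Iterating Lemma 5 gives $|B^j|\ge(j+1)|B|/2\ge m|B|/(8\delta)$. Hence $|B|\le32\delta/3$. ∎

**Lemma 7.** *In a finite, connected, edge-transitive, $D$-regular simple graph, every cut with at least two vertices on each side has at least $2D-2$ edges.*

*Proof.* Among such cuts take a minimum one, with a side $U$ as small as possible. If $|U|=2$ we are done. Otherwise each vertex of $U$ has more than $D/2$ neighbours in $U$, since else it could be removed from $U$.

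Some automorphism carries an edge inside $U$ to an edge leaving $U$. The image $U'\ne U$ of $U$ shares a vertex with $U$, and hence also a neighbour of that vertex. As $U$ contains at most half the vertices, at least $|U\cap U'|\ge2$ vertices lie outside $U\cup U'$. By submodularity of the cut function, $U\cap U'$ also defines a minimum cut. This contradicts the choice of $U$. ∎

## 3. The exceptional case

**Lemma 8.** *Let $G$ be finite, $H$ a subgroup, and $A=H\cup Ha$ with $a\notin H$. If $|AS|=|G|-|A|\le|A|+|S|-1+e$, then (ii) or (iii) holds.*

*Proof.* Write $Z=G\setminus AS=Hz_1\cup Hz_2$, and let $J=\{x:Ax=A\}$. We have $A^{-1}Z=A^{-1}z_1\cup A^{-1}z_2$. An element $x$ lies in both translates exactly when $Ax=Z$. Hence $|A^{-1}Z|\ge2|A|-|J|$.

Since $AJS=AS$, the set $JS$ misses $A^{-1}Z$. So $JS\ne G$ and
$$|JS|\le|G|-2|A|+|J|\le|J|+|S|-1+e.$$
If $J$ is nontrivial, this is (ii).

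Suppose $J$ is trivial, and put $h=|H|$. Since $H\cap a^{-1}Ha\subseteq J$, we have $|HaH|=h^2$. The set $G\setminus S$ has at most $4h-1+e$ elements and contains $A^{-1}Z$, which has at least $4h-1$. Finally, the sets $Ax$, $x\in G$, are distinct pairs of right $H$-cosets. Thus $|G|\le\binom{|G|/h}{2}$, so $|G|\ge h(2h+1)$. Equivalently, $4h+1\le\sqrt{8|G|+1}$. This proves (iii). ∎

**Lemma 9.** *Let $A$ be given by Lemma 4, with $\varepsilon=1$, and suppose $A$ is not a subgroup. Put $k=|A|$ and $Z=G\setminus AS$.*

(a) *Every finite $Y\subseteq G$ satisfies $|Y|\le2(n-1)(|AY|/k)^2$.*

(b) *If $e\le k/10$, $G$ is finite and $(n-1)|Z|\le k^2/20$, then (ii) or (iii) holds.*

*Proof.* Let $H=\{g:gA=A\}$ and $h=|H|$. Then $A$ is a union of $t\ge2$ right $H$-cosets, one of which is $H$. For $x'\notin Hx$,
$$|A^{-1}x\cap A^{-1}x'|=|A\cap xx'^{-1}A|\le n-1. \tag{1}$$

(a) There are $|Y|k(k-h)\ge|Y|k^2/2$ triples $(y,a,a')\in Y\times A\times A$ with $a'\notin Ha$. By (1), each value of $(ay,a'y)\in AY\times AY$ comes from at most $n-1$ of them.

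(b) Put $d=\partial_A(S)\le k-1+e\le1.1k$. Let $f(x)$ count the $z\in Z$ with $x\in A^{-1}z$. Then $f$ vanishes on $S$, so its support has at most $|Z|+d$ elements. Also $\sum f=k|Z|$, and $\sum f^2\le|Z|hk+(n-1)|Z|^2$ by (1). Cauchy–Schwarz gives
$$\frac{|Z|}{|Z|+d}\le\frac1t+\frac1{20}.$$
Since $|Z|\ge k$, the left side is at least $1/2.1$, which forces $t=2$. If $|Z|\ge3h$, the left side is at least $1.5/2.6>0.55$, which is impossible. As $Z$ is a union of right $H$-cosets, $|Z|=2h=k$. Now apply Lemma 8. ∎

## 4. Reduction to one coset

In Sections 4 and 5, $A$ is a finite set with
$$1\in A,\qquad k=|A|,\qquad K=\langle A\rangle,\qquad d=\partial_A(S)\le k-1+e. \tag{2}$$
The inequality in (ii) then holds for any finite subgroup $H$ satisfying
$$|HS|-|H|\le|AS|-k. \tag{3}$$

Write $S=\bigsqcup_iS_ix_i$, with nonempty $S_i\subseteq K$ and distinct cosets $Kx_i$. Then $d=\sum_i\partial_A(S_i)$, and every term is nonnegative. Put $Z_i=K\setminus AS_i$, and call the index $i$ *open* if $Z_i\ne\emptyset$. Since $|KS|=|AS|+\sum_i|Z_i|$,
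$$\text{if $K$ is finite and }\sum_i|Z_i|\le|K|-k,\text{ then $H=K$ satisfies (3).} \tag{4}$$

Say that a subgroup $H\le K$ *halves* $A$ if $|H|\le k/2+e$ and $|AH|=2|H|$.

**Lemma 10.** *Let $A\ni1$ generate $K$, let $k=|A|\ge100(e+1)$, and let $H$ halve $A$.*

(a) *If $Y\subseteq K$ is finite and nonempty, $AY\ne K$ and $\partial_A(Y)\le k/2+e$, then $AHY=AY$.*

(b) *If (2) holds and $AHS\ne KS$, then $H$ satisfies (3), and (ii) holds.*

*Proof.* Put $h=|H|\ge k/2$ and $\eta=2h-k\le2e$. For a finite set $Y\subseteq G$, let $\sigma$ be the number of cosets $Hx$ with $1\le|Y\cap Hx|\le\eta$.

The set $A$ contains at least $h-\eta$ elements of each of the two left cosets forming $AH$. So if $|Y\cap Hx|>\eta$, the pigeonhole principle gives $A(Y\cap Hx)=AHx$. If $Y\cap Hx$ is merely nonempty, $A(Y\cap Hx)$ misses at most $\eta$ elements of $AHx$. Hence $|AHY\setminus AY|\le\sigma\eta$. Also $|HY\setminus Y|\ge\sigma(h-\eta)$. Therefore
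$$\partial_A(Y)\ \ge\ \partial_A(HY)+|HY\setminus Y|-\sigma\eta\ \ge\ \partial_A(HY)+\sigma(k/2-4e). \tag{5}$$

(a) By (5), $\sigma\le1$. Suppose $\sigma=1$. Then $\partial_A(HY)\le5e<k/2$, so $AHY=K$ by Lemma 5. Thus $|K\setminus AY|\le\eta$. For $z\in K\setminus AY$, the set $A^{-1}z$ misses $Y$, so $|K\setminus Y|\ge k$. This gives $\partial_A(Y)\ge k-\eta>k/2+e$, a contradiction. So $\sigma=0$, as required.

(b) Apply Lemma 5 to the set $AH$, in a coset of $K$ that $AHS$ meets but does not fill. This gives $\partial_A(HS)\ge h$. Now (5) with $Y=S$ forces $\sigma\le1$, and so
$$\partial_A(S)\ge h+|HS\setminus S|-\eta=|HS\setminus S|+k-h.$$
This is (3). Finally, $H$ is nontrivial, and $HS\subseteq AHS\ne G$. ∎

**Proposition 11.** *Assume (2), $k\ge100(e+1)$ and $|G\setminus AS|>2k$. If (ii) fails, then $S$ lies in one right coset of $K$, and $K$ is infinite or equal to $G$.*

*Proof.* We first show that at most one index is open. By Lemma 5, each open index contributes at least $k/2$ to $d$, so there are at most two. Suppose $1$ and $2$ are open. Then $\partial_A(S_i)\le k/2+e<2k/3$ for $i=1,2$.

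No subgroup halves $A$. Indeed, if $H$ did, Lemma 10(a) would give $AHS_1=AS_1\ne K$, and Lemma 10(b) would give (ii). So by Lemma 5, $K$ is finite and some subgroup $H$ halves $A^{-1}$. Write $HA=H\cup Ha$ and $h=|H|$.

For $i=1,2$, the set $A^{-1}Z_i$ misses $S_i$, so $\partial_{A^{-1}}(Z_i)\le\partial_A(S_i)$. Lemma 10(a), applied to $A^{-1}$, shows that $A^{-1}HZ_i$ also misses $S_i$. Hence $HZ_i=Z_i$ and $HAS_i=AS_i$.

As in [SZ], form a multigraph on the right $H$-cosets in $K$, with one edge $\{Hx,Hax\}$ for each $x\in K$. It is connected, loopless and $2h$-regular, and $K$ acts transitively on its vertices and on its edges. Every edge has multiplicity $|J|$, where $J=\{x\in K:HAx=HA\}$. So the underlying simple graph has degree $D=2h/|J|$.

The vertex set given by $AS_i$ contains both ends of the edges indexed by $S_i$. It therefore has at least two vertices, and at most $2|AS_i|-2|S_i|\le2h+2e$ edges leave it. In the simple graph, this cut has at most $D(1+e/h)<4D/3$ edges. There are three cases.

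* $D=1$ is impossible, since the graph is connected and has at least three vertices.
* If $D=2$, then $|J|=h<k$ and $AJ\subseteq HA$. So $J$ halves $A$, which was excluded.
* If $D\ge3$, then $4D/3\le2D-2$, so Lemma 7 shows that $Z_1$ and $Z_2$ are single cosets. There are at least four vertices, so $|Z_1|+|Z_2|=2h\le|K|-k$. Also $KS\ne G$, because $2h<|G\setminus AS|$. By (4), (ii) holds, a contradiction.

Thus at most one index is open. If $K$ is infinite, every index is open and we are done. We are also done if $K=G$.

Suppose then that $K$ is finite and proper. Since $|Z_i|\le|K|-k$, statement (4) shows that $K$ satisfies (3). As (ii) fails, $KS=G$. So exactly one index, say $1$, is open. Put $S^+=S\cup(G\setminus Kx_1)$, so that $AS^+=AS$. Again because (ii) fails for $K$, we have $|S^+|\ge|S|+e+1$.

Apply Lemma 4 with $n=1$ to the product $AS^+$. It gives a subgroup $H$ with $H(S^+)^\varepsilon\ne G$ and
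$$|H(S^+)^\varepsilon|-|H|\le|AS|-k\le|S|-1+e\le|S^+|-2.$$
The last bound shows that $H$ is nontrivial. Since $S\subseteq S^+$, (ii) holds, a contradiction. ∎

## 5. The one-dimensional case

**Proposition 12.** *There is an absolute, effective constant $L>2$ with the following property. Assume (2), $k\ge100(e+1)$, $S\subseteq K$, $|S|\ge Lk$ and $|K\setminus AS|\ge Lk$. Then (i) or (ii) holds.*

*Proof.* Let $R(\rho)=3000\rho^2$. Let $\rho_0$ be the result of applying the map $\rho\mapsto\rho+4R(\rho)$ to $6$ a total of $880$ times. Put $L=40000R(\rho_0)$.

Let $B=A\cup A^{-1}$ and $X=AS$. We use the Cayley graph of $K$ with edges $\{x,bx\}$, $b\in B\setminus\{1\}$, and write $\|x\|$ for word length. The distance from $x$ to $y$ is $\|xy^{-1}\|$, so right translations are isometries. A *boundary edge* of a set is an edge with exactly one end in it.

For $g\in B^r$ we have $|gS\setminus S|\le rd\le2rk$. Lemma 6, applied to $B^r$, gives
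$$|B^r|\le22rk\qquad(1\le r\le L/8). \tag{6}$$

**Step 1: the boundary of $X$ lies in a few well-separated balls.**

The number of pairs $(u,w)\in X\times(K\setminus S)$ at distance at most $4$ is
$$\sum_{g\in B^4}|gX\setminus S|\le88k\cdot5d\le880k^2 .$$
Let $\{x,z\}$ be a boundary edge of $X$, with $x=ay$, $a\in A$, $y\in S$ and $z\notin X$. Then $Ay\times A^{-1}z$ consists of $k^2$ such pairs, and their entries lie within distance $3$ of both $x$ and $z$. So a set of ends of boundary edges at mutual distance more than $6$ has at most $880$ elements. Hence at most $880$ balls of radius $6$ cover all ends of boundary edges.

Start with $\rho=6$. While two centres are within distance $4R(\rho)$, delete one of them and replace $\rho$ by $\rho+4R(\rho)$. We end with $6\le\rho\le\rho_0$ and a cover by balls of radius $\rho$ whose centres are more than $4R$ apart, where $R=R(\rho)$.

By (6), the balls of radius $2R$ about the centres contain at most $880\cdot44Rk<Lk$ points in total. So both $X$ and $K\setminus X$ have points outside these balls. In particular,
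$$\text{each of $X$ and $K\setminus X$ contains a ball of radius $R$.} \tag{7}$$

For some centre, the sphere of radius $2\rho+1$ meets both $X$ and $K\setminus X$. Otherwise we could redefine the indicator function of $X$ on each ball of radius $2\rho+1$ about a centre to equal its constant value on the sphere. The result would be a nonempty proper subset of $K$ without boundary edges, which is impossible.

Translating $S$ on the right, assume this centre is $1$. Let $E$ be the set of boundary edges of $X$ inside $B^\rho$. They are the only boundary edges of $X$ inside $B^{2R}$.

**Step 2: a cover in which $E$ is a cut.**

Let $\widetilde K$ be the group with generating set $B$ whose relators are all words of length at most $2R+1$ that are trivial in $K$. Let $p:\widetilde K\to K$ be the natural surjection, with kernel $\Lambda$. No nontrivial element of $\Lambda$ has length at most $2R+1$. So $p$ is injective on sets of diameter at most $2R+1$, and (6) holds in $\widetilde K$ for $r\le R$. We regard $A$ and $B$ as subsets of $\widetilde K$ as well. Let $Q$ be the ball of radius $\rho$ about $1$ in $\widetilde K$, and let $\widetilde E$ be the lift of $E$ to $Q$.

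Since $2\rho+R\le2R+1$, an edge inside the ball of radius $\rho+R$ about $1$ belongs to $\widetilde E$ exactly when its image is a boundary edge of $X$. Any relator loop that uses $\widetilde E$ lies in this ball. Its image crosses the boundary of $X$ an even number of times, so the loop uses $\widetilde E$ an even number of times.

Every trivial word is a product of conjugates of relators and their inverses. So every closed walk uses $\widetilde E$ an even number of times. Therefore $\widetilde E$ is the set of all boundary edges of some $W\subseteq\widetilde K$. Lifting geodesics from $1$ to the sphere found in Step 1, we get $x\in W$ and $y\in W^c$ with $\|x\|=\|y\|=2\rho+1$.

**Step 3: the cover is virtually cyclic.**

The set $W^c\cup Q$ is connected. The ball $Qx$ is disjoint from $Q$ and contains $x$, so it lies in $W\setminus Q$. It contains all boundary edges of $Wx$. Hence $W^c\cup Q$ lies wholly inside or wholly outside $Wx$. In other words, one of $Wx$ and $W^cx$ is contained in $W\setminus Q$. Likewise, one of $Wy$ and $W^cy$ is contained in $W^c\setminus Q$.

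If $Wx\subseteq W\setminus Q$, put $g=x$. If instead $W^cy\subseteq W^c\setminus Q$, interchange $W$ and $W^c$ and put $g=y$. In the remaining case $Wyx\subseteq W^cx\subseteq W\setminus Q$, and we put $g=yx$. In every case
$$Wg\subseteq W\setminus Q,\qquad\|g\|\le5\rho .$$

Put $F=W\setminus Wg$ and $F_j=Fg^j=Wg^j\setminus Wg^{j+1}$. These sets are nonempty and pairwise disjoint; call them *levels*. A boundary edge of $Wg^j$ has its inner end in $Qg^j$, and hence in $F_j$. Its outer end lies in $F_{j-1}$: otherwise it would also be a boundary edge of $Wg^{j-1}$, and its inner end would lie in $F_{j-1}$. So every edge leaving a level enters an adjacent level. By connectedness, the levels partition $\widetilde K$.

We claim that
$$\|u\|\le405\rho\quad\text{for all }u\in F. \tag{8}$$
All boundary edges of $F$ lie in $Q\cup Qg$, and hence within distance $6\rho$ of $1$. Put $q=133\rho$, and suppose that some $u\in F$ has $\|u\|\ge6\rho+3q=405\rho$. On a geodesic from $1$ to $u$, take the points of lengths $6\rho+3i$ for $1\le i\le q$. The unit balls about these points are disjoint, lie in $F$, and have at least $k$ elements each.

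Translating these balls by $g^j$ for $0\le j<q$ gives at least $q^2k$ distinct elements. Their lengths are at most
$$6\rho+3q+1+5\rho(q-1)\le6\rho q\le R .$$
By (6), $q^2k\le132\rho qk$, a contradiction. This proves (8).

So $\langle g\rangle$ is infinite cyclic of finite index. Hence $\widetilde K$ has a finite normal subgroup $N$ with quotient $\mathbb Z$ or $D_\infty$. Let $\widetilde K^+$ be the preimage of the translation subgroup, which has index $\iota\in\{1,2\}$. Let $\pi:\widetilde K^+\to\mathbb Z$ be the surjection with kernel $N$ for which $\gamma=\pi(g)>0$. Conjugation by an element outside $\widetilde K^+$ changes the sign of $\pi$.

**Step 4: lifting $S$.**

Let $v\in\widetilde K^+$. Its power $v^i$ lies in a level $F_j$ with $|j|\le i\|v\|+O(1)$, and $i\pi(v)=j\gamma+O(1)$ because $F$ is finite. Letting $i\to\infty$ gives $|\pi(v)|\le\gamma\|v\|$.

Now suppose $|\pi(v)|\le2\gamma$, and write $v=ug^j$ with $u\in F$. The preceding inequality for $u$, together with (8), gives $|j|\le405\rho+2$. Therefore
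$$\|v\|\le405\rho+5\rho(405\rho+2)\le R .$$
It follows that $|N|\le22Rk$ and $\Lambda\cap N=\{1\}$. Also $\Lambda\subseteq\widetilde K^+$: if $\lambda\in\Lambda\setminus\widetilde K^+$, then $g\lambda g^{-1}\lambda^{-1}\in\Lambda$ has $\pi$-value $2\gamma$, so it is nontrivial and of length at most $R$. Thus $\pi$ is injective on $\Lambda$, and $\Lambda$ is trivial or infinite cyclic.

We use the following observation twice.

> **(†)** Let $\lambda\in\widetilde K^+$ with $\pi(\lambda)\ne0$. Suppose $Y\lambda=Y$ and $Y$ misses a ball of radius $R$. Then $Y=\bigsqcup_{i\in\mathbb Z}Y_0\lambda^i$ for a finite set $Y_0$ whose translates $Y_0\lambda^i$ are at mutual distance more than $2$.

To prove it, let $z$ be the centre of the ball. The level of $z\lambda^i$ has index $i\pi(\lambda)/\gamma+O(1)$. By (8), any ball of radius $R$ contains the level of its centre and the next level. So $Y$ misses pairs of consecutive levels arbitrarily far in both directions.

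Join two points of $Y$ when their distance is at most $2$. The resulting components are finite, so the infinite cyclic group $\langle\lambda\rangle$ permutes them freely. Let $Y_0$ be the union of one component from each orbit. It is finite because $\langle\lambda\rangle$ has finite index. This proves (†).

If $\Lambda$ is trivial, put $X'=p^{-1}(X)$. Otherwise apply (†), using (7), to $p^{-1}(X)$ and a generator of $\Lambda$, and put $X'=Y_0$. In both cases $p$ maps $X'$ bijectively onto $X$.

Let $S'=X'\cap p^{-1}(S)$. The set $AS'$ lies in $p^{-1}(X)$ and within distance $1$ of $X'$, so $AS'\subseteq X'$. It projects onto $X$. Hence
$$AS'=X',\qquad|S'|=|S|,\qquad|AS'|=|AS| .$$
By (7) and the connectedness of balls, $X'$ contains a ball of radius $R$.

**Step 5: reduction modulo the diameter.**

Among the elements $u^{-1}u'\in\widetilde K^+$ with $u,u'\in S'$, choose one, $s$, maximising $l=\pi(s)$. We have $l>0$, because $|S'|\ge Lk>2|N|$.

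Let $\Omega$ be the set of left cosets of $\langle s\rangle$ in $\widetilde K$, so that $|\Omega|=\iota l|N|$. Let $\overline S$ and $\overline X$ be the images of $S'$ and $X'$ in $\Omega$. Put $P=\{u\in S':us\in S'\}$, which is nonempty.

By the maximality of $l$, a coset meets $S'$ in at most two elements, and if in two then they are $u$ and $us$ for some $u$. So $|S'|=|\overline S|+|P|$. For $w\in AP$, both $w$ and $ws$ lie in $X'$. Thus the last element of $X'$ in each coset is not in $AP$. This gives
$$|X'|\ge|\overline X|+|AP|,\qquad\text{and hence}\qquad d\ge|\overline X|-|\overline S|+\partial_A(P). \tag{9}$$

*Case 1: $\overline X\ne\Omega$.* Apply (†) to $Y=\widetilde K\setminus X'\langle s\rangle$ and $\lambda=s$. The set $Y_0$ maps bijectively onto $\Omega\setminus\overline X$. The set $A^{-1}Y_0$ maps injectively into $\Omega\setminus\overline S$. By Lemma 5,
$$|\overline X|-|\overline S|\ge|A^{-1}Y_0|-|Y_0|\ge k/2 .$$
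So (9) gives $\partial_A(P)\le k/2+e$. As $\widetilde K$ is infinite, Lemma 5 provides a subgroup $H\le\widetilde K$ that halves $A$. It is nontrivial, and Lemma 10(b), applied in $\widetilde K$, gives
$$|HS'|-|H|\le|AS|-k. \tag{10}$$

*Case 2: $\overline X=\Omega$.* Now (9) gives $\iota l|N|\le|AS|-k$. Put $I=\pi^{-1}(\{0,\dots,l\})$.

If $\iota=1$, then $S'\subseteq uI$ for some $u$, and we put $H=N$. If $\iota=2$, then $S'\subseteq uI\cup u'I$ for some $u\in\widetilde K^+$ and $u'\notin\widetilde K^+$. We then put $H=N\cup u'u^{-1}N$, which is a subgroup because $u'u^{-1}$ maps to a reflection of $D_\infty$.

In both cases $|H|=\iota|N|$ and $HS'\subseteq HuI$, a set of size $(l+1)|H|$. So (10) holds again.

If this $H$ is trivial, then $\widetilde K\cong\mathbb Z$, and $S'$ lies in a progression of length $l+1\le|AS|-k+1\le|S|+e$. Projecting by $p$ gives (i).

Otherwise, in either case, we have a nontrivial subgroup $H$ satisfying (10), with $|H|\le44Rk$. Since $\Lambda$ is torsion-free, $p$ is injective on $H$. So $p(H)$ is nontrivial and satisfies (3). Moreover $|p(H)S|<|AS|+Lk\le|G|$. This gives (ii). ∎

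## 6. Proofs of the main results

Conclusions (i)–(iii) are unaffected by inverting $S$. In Proposition 12, (ii) was obtained with $\varepsilon=1$ and $HS\ne G$. That form of (ii), like (i), is unaffected by right translation of $S$.

**Proof of Theorem 1.** Put $C=2000(L+2)^2$ and $n=100(e+1)$. Take $A$ from Lemma 4, and invert $S$ if necessary so that $\varepsilon=1$. Then (2) holds, $k\ge n$, and both $|S|$ and $|G\setminus S|$ are at least $M$. If $A$ is a subgroup, (ii) holds. Assume it is not, and put $Z=G\setminus AS$.

If $|S|<Lk$, then $|AS|\le(L+2)k$. Lemma 9(a) gives $|S|\le2n(L+2)^2<M$, a contradiction. So $|S|\ge Lk$.

If $|Z|<Lk$, then $M\le|G\setminus S|=|Z|+d\le(L+2)k$. Hence $k\ge20(L+2)n$, and so $n|Z|\le k^2/20$. Lemma 9(b) gives (ii) or (iii).

Finally, suppose $|Z|\ge Lk$ and (ii) fails. By Proposition 11, a right translate of $S$ lies in $K$, and $K$ is infinite or equal to $G$. Proposition 12 applies to that translate and gives (i). ∎

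**Proof of Corollary 2.** Take $c=1/(2C)$. If $e\ge1$, then $M\ge C(e+1)$ and Theorem 1 applies. If $e=0$, use Theorem A, followed by Lemma 8 in its third case. There $a\notin H$, since otherwise $A=\{1\}$ and $|S|=|G|-1$. ∎

**Proof of Theorem 3.** Take $A$ from Lemma 4 with $n=2$. As before, assume that $\varepsilon=1$ and that $A$ is not a subgroup. We use the notation of Section 4.

Suppose that $|gS\setminus S|>e+100\sqrt{e+1}$ for all $g\neq1$. Fix $a\in A\setminus\{1\}$. From $|aS\setminus S|\le d\le k+e$ we get $k>100\sqrt{e+1}$, and hence $d<k^2/99$.

Let $B=AA^{-1}$. At least $k^2/2$ pairs $(b,b')\in A\times A$ have $bb'^{-1}$ outside the left stabiliser of $A$. By the intersection property in Lemma 4, these quotients are distinct. So $|K|\ge|B|\ge k^2/2>11d$.

Let $i$ be open, and put $X_i=AS_i$ and $d_i=\partial_A(S_i)>0$. For $g=bb'^{-1}\in B$ we have $bS_i\subseteq X_i\cap gX_i$, so $|gX_i\setminus X_i|\le d_i$. Lemma 6 now shows that $|X_i|<4d_i$ or $|Z_i|<4d_i$.

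Suppose $|X_i|<4d_i$, and put $x=|X_i|/k\in[1,k/8]$. Lemma 9(a) gives $|S_i|\le2x^2$. Therefore
$$|aS\setminus S|\le|S_i|+d-d_i\le d-kx+4x^2\le d-k+4\le e+3,$$
a contradiction.

So $|Z_i|<4d_i$ for every open $i$. Thus $K$ is finite, and $\sum_i|Z_i|\le4d\le|K|-k$. If $KS\ne G$, then (4) gives (ii).

If $KS=G$, then $|G\setminus AS|\le4d<k^2/20$. Also $55e\le|G\setminus S|\le5d\le5k+5e$, so $e\le k/10$. Lemma 9(b) gives (ii) or (iii). ∎

## 7. Sharpness

**The range of $e$.** In $\mathbb Z^2$, let $T=\{0,\dots,m-1\}\times\{0\}$ and $S=\{0,\dots,m-1\}\times\{0,1\}$, with $m\ge2$. Then $M=m$ and $e=m-1$, and (i)–(iii) all fail. So the linear hypothesis in Theorem 1 is necessary, up to the value of $C$.

**The bounds in (i) and (ii).** In $\mathbb Z$, let $T$ be a long interval and $S$ a long interval with $e$ interior points removed. Only (i) holds, and its bound is attained.

In $\mathbb Z\times\mathbb Z/2\mathbb Z$, let $T$ be a long interval times $\mathbb Z/2\mathbb Z$. Obtain $S$ from $T$ by removing one point from each of $e+1$ fibres. Only (ii) holds, and its bound is attained.

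**The bound in (iii).** We use the construction of [SZ], now for every prime $p\equiv3\pmod4$ with $p\ge7$. Let $G$ be the group of maps $w\mapsto\alpha w+\beta$ of $\mathbb F_p$ with $\alpha$ a nonzero square, acting on the right. It acts regularly on the edges of the complete graph on $\mathbb F_p$. Put
$$T=\{x:0^x\in\{0,1\}\},\qquad S=\{x:\{0,1\}^x\cap\{0,1\}=\emptyset\}=S^{-1}.$$
Then $TS=G\setminus T$, $e=0$, $M=p-1$, and
$$|G\setminus S|=2p-3=\sqrt{8|G|+1}-2 .$$
Every element has order at most $p<|S|$, so (i) fails.

Let $U$ be a nontrivial proper subgroup. The set $G\setminus SU$ corresponds to the $U$-orbits of edges all of whose members meet $\{0,1\}$.

If $U$ contains the translations, there is no such orbit, so $US=(SU)^{-1}=G$. But $G\setminus S$ contains $T$, which contains $1$ and generates $G$. So $G\setminus S$ lies in no coset of $U$.

Otherwise $U$ fixes a point $w$, acts freely on the other points, and has odd order between $3$ and $(p-1)/2$. Each edge orbit is a star at $w$, a matching, or a union of odd cycles. It is covered by $\{0,1\}$ only if it is a star and $w\in\{0,1\}$, or it is a triangle containing the edge $\{0,1\}$ and $w\notin\{0,1\}$. Hence $|G\setminus SU|\le p-1$, and $|US|-|S|\ge p-2\ge|U|$.

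So (ii) fails in both cases. Thus (iii) is needed in Theorem 1, and its bound on $|G\setminus S|$ is attained in infinitely many groups.

**The leading term in Theorem 3.** In $\mathbb Z^2$, let $T=\{(0,0),(1,0)\}$ and $S=\{0,\dots,e\}^2$. Then $|T+S|=|T|+|S|-1+e$, and $|(g+S)\setminus S|\ge e+1$ for every $g\ne0$.
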